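\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dsg}{\mathbf{D}_{\rm sg}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\sE}{\underline{\mathcal{E}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\operatorname{\underline{Hom}}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\smd}{\operatorname{\underline{mod}}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\St}{\operatorname{St}}

\begin{document}
\title{The singularity category of a monomial algebra}
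\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The overlaps between the relations of a monomial algebra define an endofunctor on a product of derived categories of type $\mathbb{A}$. We prove that its orbit category is triangle equivalent to the singularity category of the algebra. We deduce finite criteria for the singularity category to be Hom-finite, and to be semisimple. These hold exactly when the algebra is singularly equivalent to a self-injective Nakayama algebra, respectively to an algebra with radical square zero.
\end{abstract}

\maketitle

\section{Introduction}

Fix a commutative artinian ring $k$, over which algebras, categories and functors are assumed to be linear. For an artin algebra $A$, we write $\md A$ for the category of finitely generated right $A$-modules. The \emph{singularity category} \cite{Buc,Or} of $A$ is the Verdier quotient
$$\Dsg(A)=\mathbf{D}^b(\md A)/\mathbf{K}^b(\proj A).$$
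Two algebras are \emph{singularly equivalent} if their singularity categories are triangle equivalent. When $A$ is not Gorenstein, $\Dsg(A)$ need be neither Hom-finite nor Krull--Schmidt.

Chen \cite{Ch11} computed $\Dsg(A)$ for algebras with radical square zero. It is the category $\proj\Gamma$ of finitely generated projective modules over a von Neumann regular algebra $\Gamma$, with the shift given by an invertible bimodule. He also determined when it is Hom-finite. This description was recast in terms of Leavitt path algebras in \cite{Smi,CY}, and extended to quadratic monomial algebras in \cite{Ch18}. In all these cases $\Dsg(A)$ is a semisimple abelian category. For longer relations, the explicit descriptions known to us are all Hom-finite. They concern Nakayama algebras \cite{Sh} and Gorenstein monomial algebras \cite{LZ,HU}; see also \cite{CSZ}. Chen and Wang gave two models of $\Dsg(A)$, by a dg Leavitt algebra \cite{CW1} and by a stable module category \cite{CW2}. These apply far more generally, but leave the objects and the morphisms to be computed.

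In this paper we compute the singularity category of an arbitrary monomial algebra. We allow semisimple coefficients, so as to include the artin algebras of \cite{Ch11}.

Let $Q$ be a finite quiver, whose paths are read from left to right. Attach a semisimple artin algebra $E_i$ to each vertex $i$, and a finitely generated $E_i$-$E_j$-bimodule $V_\alpha$, on which $k$ acts centrally, to each arrow $\alpha\colon i\to j$. For a path $w$, let $|w|$ be its length, $t(w)$ its terminal vertex and $V_w$ the tensor product of the bimodules along $w$. Then $R=\bigoplus_w V_w$ is the tensor algebra of $V=\bigoplus_\alpha V_\alpha$ over $E=\prod_i E_i$. Choose a finite set of paths of length at least two, called \emph{relations}, such that none is a subpath of another and every sufficiently long path contains one. Let $I$ be the sum of the $V_w$ for which $w$ contains a relation. We call $A=R/I$ a \emph{monomial algebra}.

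If $k$ is a field and $E_i=V_\alpha=k$, these are the usual finite dimensional monomial algebras $kQ/I$. A single loop $\alpha$ with the relation $\alpha^2$ gives the trivial extension $E\ltimes V$. By \cite[Proposition 3.9]{Ch11}, every artin algebra with radical square zero is singularly equivalent to such an algebra.

A \emph{link} $e\colon r\to r'$ is a path in which relations occur exactly twice, once as a prefix $r$ and once as a suffix $r'$. We write $e=ry_e=x_er'$ and $V_e=V_{y_e}$. The relations and the links are the vertices and the arrows of a finite quiver $G$. Each link defines a non-decreasing map $\phi_e\colon\Z\to\Z$ by
\begin{equation}\label{eq:phi}
\phi_e(a+j|r|)=\max\{a-|x_e|,\,0\}+j|r'|\qquad (1\leq a\leq |r|,\ j\in\Z).
\end{equation}

For a relation $r$, put $E_r=E_{t(r)}$. Let $\E_r$ be the category of finitely generated $\Z$-graded modules over $E_r[z]/(z^{|r|})$, where $\deg z=1$, and set $\E=\prod_r\E_r$. The stable category $\sE$ is a product of bounded derived categories of types $\mathbb{A}_{|r|-1}$; see \cite{Hap}. For an $E_r$-module $U$ and $a\leq b\leq a+|r|$, the \emph{interval} $U[a,b)_r\in\E_r$ has a copy of $U$ in each of the degrees $a,\dots,b-1$, and $z$ identifies consecutive copies. Each link gives an exact functor $\Phi_e\colon\E_r\to\E_{r'}$ with
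$$\Phi_e(U[a,b)_r)=(U\otimes_{E_r}V_e)[\phi_e(a),\phi_e(b))_{r'}.$$
Put $\Phi=\bigoplus_e\Phi_e\colon\E\to\E$. This functor is rarely an equivalence. Its \emph{orbit category} $\E/\Phi$ has the same objects as $\E$, and
\begin{equation}\label{eq:orbit}
\Hom_{\E/\Phi}(X,Y)=\bigoplus_{d\in\Z}\ \varinjlim_i\ \Hom_\E(\Phi^iX,\Phi^{i+d}Y).
\end{equation}
The category $\sE/\Phi$ is defined by the same formula, with stable Hom groups.

\vskip5pt
\noindent{\bf Theorem A.} \emph{Let $A$ be a monomial algebra. Then $\E/\Phi$ is a Frobenius abelian category, the canonical functor $\E\to\E/\Phi$ is exact, and the stable category of $\E/\Phi$ is $\sE/\Phi$.}
\vskip5pt

In particular, $\sE/\Phi$ is canonically triangulated. The main result is the following.

\vskip5pt
\noindent{\bf Theorem B.} \emph{For every monomial algebra $A$, there is a triangle equivalence
$$\Dsg(A)\simeq\sE/\Phi.$$}

Thus every object of $\Dsg(A)$ is a finite direct sum of intervals, and no idempotent completion or triangulated hull is required. For $A=kQ/I$, the category depends only on the quiver $G$ and the integers $|r|$ and $|x_e|$. For $A=E\ltimes V$, formula \eqref{eq:orbit} returns the regular algebra and the bimodules of \cite{Ch11}; see Example \ref{ex:trunc}.

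We give two applications. Splitting the $E_i$ into simple factors, discarding zero bimodules and passing to a Morita equivalent algebra, we may assume that $A$ is \emph{reduced}: each $E_i$ is a division algebra and each $V_\alpha$ is nonzero. We then write $\dim V_e$ for the dimension of $V_e$ as a right module.

For $n\geq2$, define a finite quiver $G_n$ as follows. Its vertices are the pairs $(r,Z)$, where $Z$ is an $n$-element subset of $\Z/|r|\Z$. A link $e\colon r\to r'$ gives an arrow $(r,Z)\to(r',\phi_e(Z))$ whenever the induced map $\phi_e\colon\Z/|r|\Z\to\Z/|r'|\Z$ is injective on $Z$. The \emph{core} of a quiver is what remains after repeatedly deleting sources and sinks.

\vskip5pt
\noindent{\bf Theorem C.} \emph{For a reduced monomial algebra $A$, the following are equivalent:
\begin{enumerate}
\item $\Dsg(A)$ is Hom-finite;
\item $\Dsg(A)$ is a Krull--Schmidt category;
\item the core of $G_2$ is a disjoint union of oriented cycles, and $\dim V_e=1$ for each of its arrows;
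\item $A$ is singularly equivalent to a finite product of self-injective Nakayama algebras.
\end{enumerate}}
\vskip5pt

Empty unions and products are allowed, and the Nakayama algebras are given explicitly in Theorem \ref{thm:C}. The last result determines the monomial algebras to which the description in \cite{Ch11} extends unchanged.

\vskip5pt
\noindent{\bf Theorem D.} \emph{For a reduced monomial algebra $A$, the following are equivalent:
\begin{enumerate}
\item $\Dsg(A)$ is equivalent to $\proj\Gamma$ for a von Neumann regular algebra $\Gamma$;
\item $\Dsg(A)$ is a semisimple abelian category;
\item the quiver $G_3$ has no oriented cycles;
\item $A$ is singularly equivalent to an artin algebra with radical square zero.
\end{enumerate}}
\vskip5pt

For quadratic relations $G_3$ is empty, which recovers the singular equivalence with a radical square zero algebra found in \cite{Ch18}. We do not classify arbitrary monomial algebras up to singular equivalence; see Remark \ref{rem:class}.

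Several ingredients are borrowed. The idea of obtaining a Frobenius abelian category by inverting an exact lift of a syzygy functor is from \cite{CW2}. We apply it to the lift of the second syzygy that comes from Gruenberg's resolution \cite{Gru}. Lemma \ref{lem:ZH} is a theorem of Zimmermann-Huisgen \cite{ZH}, proved here with coefficients. The overlapping links are Anick's $2$-chains \cite{An}. The maps $\phi_e$ play the role that the resolution quiver plays for Nakayama algebras \cite{Rin,Sh}, and formula \eqref{eq:orbit} is modelled on \cite{Kel}.

Section 2 contains the preliminary material. Theorems A and B are proved in Section 3, which ends with an example. Sections 4 and 5 are devoted to Theorems C and D. Our general references are \cite{ARS} and \cite{Hap}.

\section{Preliminaries}

In this section we fix conventions on orbit categories, construct a Frobenius model of $\Dsg(A)$, and describe second syzygies.

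Formula \eqref{eq:orbit} defines a category $\mathcal{C}/\Phi$ for any additive endofunctor $\Phi$ of an additive category $\mathcal{C}$. Morphisms are composed by composing representatives, and the integer $d$ is called the \emph{degree}. The identity of $\Phi X$ represents a natural isomorphism $\Phi X\simeq X$ in $\mathcal{C}/\Phi$. Every morphism is a finite sum of composites
$$X\simeq\Phi^mX\stackrel{g}\longrightarrow\Phi^nY\simeq Y$$
with $g$ in $\mathcal{C}$. An object $X$ vanishes in $\mathcal{C}/\Phi$ if and only if $\Phi^iX=0$ for some $i$. An additive functor $L$ on $\mathcal{C}$, together with a natural isomorphism $L\Phi\simeq L$, extends to $\mathcal{C}/\Phi$.

From now on $A=R/I$ is a monomial algebra, and $\I$ is the set of paths containing a relation. Undecorated tensor products are taken over $E$, and $1_i$ is the unit of $E_i$.

Call a set $S$ of paths \emph{closed} if it contains every path with a prefix in $S$. Then $V_S=\bigoplus_{w\in S}V_w$ is a projective right ideal of $R$, being the direct sum of the $V_w\otimes R$ for the $w\in S$ with no proper prefix in $S$. We have $I=V_\I$ and $V_SI=V_{S\I}$, where $S\I$ is the set of concatenations. By symmetry, $I$ is also projective as a left $R$-module. Hence
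$$F=-\otimes_RI\colon\md A\longrightarrow\md A$$
is exact. It preserves projective modules, since $FA=I/I^2=I\otimes_RA$. For closed sets $S\I\subseteq S'\subseteq S$, multiplication gives an isomorphism
\begin{equation}\label{eq:F}
F(V_S/V_{S'})\simeq V_{S\I}/V_{S'\I}.
\end{equation}

For $M\in\md A$ we have ${\rm Tor}^R_1(M,A)=FM$. So the standard projective resolution of $M$ over $R$ induces a natural exact sequence
\begin{equation}\label{eq:four}
0\longrightarrow FM\longrightarrow M\otimes V\otimes A\longrightarrow M\otimes A\longrightarrow M\longrightarrow0.
\end{equation}
Its middle terms are projective and exact in $M$. In particular, $F\simeq\Omega^2$ on $\smd A$.

Let $\cS$ be the direct limit of copies of $\md A$, indexed by $\Z$, along $F$. Its objects are the pairs $(M,j)$ with $j\in\Z$, and
$$\Hom_\cS((M,j),(M',j'))=\varinjlim_i\Hom_A(F^{i-j}M,F^{i-j'}M').$$
Thus $(M,j)\simeq(FM,j+1)$. We refer to $j$ as the \emph{stage}. The next result is a variant of \cite[Proposition A]{CW2}.

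\begin{prop}\label{prop:S}
The category $\cS$ is Frobenius abelian. Up to isomorphism, its projective objects are the $(P,j)$ with $P$ projective. The functor $M\mapsto(M,0)$ induces a triangle equivalence $\Dsg(A)\simeq\underline{\cS}$.
\end{prop}

\begin{proof}
Since $F$ is exact, $\cS$ is abelian, and each of its short exact sequences comes from some stage. Since $F$ preserves projective modules, the projective objects are as stated, and there are enough of them.

Let $g$ be an epimorphism in $\md A$ with projective kernel. Then $\Omega g$, and hence $Fg$, is invertible in $\smd A$. An epimorphism that is stably invertible splits. So every extension in $\cS$ with projective kernel splits, that is, projective objects are injective. By \eqref{eq:four}, every object $(M,j)\simeq(FM,j+1)$ embeds into a projective one. Therefore $\cS$ is Frobenius, and $\underline{\cS}\simeq\mathbf{D}^b(\cS)/\mathbf{K}^b(\proj\cS)$ by \cite[Exemple 2.3]{KV}; compare \cite{Ric}.

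Bounded complexes, chain maps and homotopies in $\cS$ come from some stage. So do acyclic bounded complexes and bounded complexes of projectives. Hence $\mathbf{D}^b(\cS)/\mathbf{K}^b(\proj\cS)$ is the direct limit of copies of $\Dsg(A)$ along $F$. Applied to a bounded complex $X$, the sequence \eqref{eq:four} gives a natural morphism $X\to FX[2]$ in $\mathbf{D}^b(\md A)$ with perfect cone. Thus $F$ is an auto-equivalence of $\Dsg(A)$, and the limit is $\Dsg(A)$.
\end{proof}

For a path $p\notin\I$, put $A_p=1_{t(p)}R/V_{\{v\,\mid\,pv\in\I\}}$. For $A=kQ/I$, this is the right ideal $pA$, and the following lemma is due to Zimmermann-Huisgen \cite{ZH}.

\begin{lem}\label{lem:ZH}
The kernel $K$ of a morphism $f\colon P\to P'$ of projective $A$-modules is isomorphic to $\bigoplus_{p\notin\I}C_p\otimes A_p$ for some $E_{t(p)}$-modules $C_p$.
\end{lem}

\begin{proof}
Write $P=\bar P\otimes A=\bigoplus_{w\notin\I}\bar P\otimes V_w$. For $p\notin\I$ we have
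$$PV_p=(\bar P\otimes V_p)\oplus\bigoplus_\beta PV_{\beta p},$$
where $\beta$ runs over the arrows ending at the initial vertex of $p$. Put $K_p=K\cap PV_p$, and let $\bar K_p$ be its projection to $\bar P\otimes V_p$. We have $f(PV_{\beta p})\subseteq P'V_{\beta p}$, and the sum of the $P'V_{\beta p}$ is direct. This gives an exact sequence of $E$-modules
\begin{equation}\label{eq:K}
0\longrightarrow\bigoplus_\beta K_{\beta p}\longrightarrow K_p\longrightarrow\bar K_p\longrightarrow0.
\end{equation}

If $p$ is trivial, put $C_p=\bar K_p$. If $p=q\alpha$ for an arrow $\alpha$, let $C_p$ be a complement of $\bar K_q\otimes V_\alpha$ in $\bar K_p$. Then $\bar K_w=\bigoplus_{w=pv}C_p\otimes V_v$ for each $w\notin\I$. Lift $C_p$ to $K_p$, linearly over $E$. The lift is annihilated by $V_v$ whenever $pv\in\I$, so we obtain a morphism $\bigoplus_pC_p\otimes A_p\to K$. Its source is $\bigoplus_{w\notin\I}\bar K_w$, and its restriction to $\bar K_w$ is a section of $K_w\to\bar K_w$. By \eqref{eq:K} and descending induction on the length of paths, it is bijective.
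\end{proof}

\section{The orbit category of a monomial algebra}

In this section we prove that $\E/\Phi$ is equivalent to $\cS$, and deduce Theorems A and B.

Let $D$ be a semisimple artin algebra, and let $\E_N(D)$ be the category of finitely generated graded $D[z]/(z^N)$-modules. We recall some standard facts on this Frobenius abelian category. Every object is a finite direct sum of intervals, and a nonzero interval $U[a,b)$ is projective if and only if $b=a+N$. A morphism $U[a,b)\to U'[a',b')$ vanishes unless
\begin{equation}\label{eq:hom}
a'\leq a<b'\leq b,
\end{equation}
in which case it amounts to a $D$-linear map $U\to U'$, applied in the common degrees. Such a morphism, if nonzero, is stably zero exactly when $b\geq a'+N$.

Let $\phi\colon\Z\to\Z$ be non-decreasing with $\phi(a+N)=\phi(a)+N'$, where $N'\geq1$. Put $\phi^\vee(h)=\max\{a\mid\phi(a)\leq h\}$. Define $\phi_*\colon\E_N(D)\to\E_{N'}(D)$ by $(\phi_*M)_h=M_{\phi^\vee(h)}$, where $z$ acts in degree $h$ as $z^{\phi^\vee(h+1)-\phi^\vee(h)}$. This functor is exact, and sends $U[a,b)$ to $U[\phi(a),\phi(b))$. Hence it preserves projective objects. Moreover, $(\psi\phi)_*=\psi_*\phi_*$.

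For a link $e\colon r\to r'$, we have $|x_e|\geq1$ and $|r|-|x_e|<|r'|$. So the map \eqref{eq:phi} is indeed non-decreasing, and we define $\Phi_e(M)=\phi_{e*}(M)\otimes V_e$.

For a path $\pi=e_1\cdots e_m\colon r\to r'$ in $G$, put
$$\phi_\pi=\phi_{e_m}\cdots\phi_{e_1},\qquad y_\pi=y_{e_1}\cdots y_{e_m},\qquad V_\pi=V_{y_\pi},\qquad\Phi_\pi=\Phi_{e_m}\cdots\Phi_{e_1}.$$
We view $\Phi_\pi$ as an endofunctor of $\E$, so that $\Phi^m=\bigoplus_{|\pi|=m}\Phi_\pi$. No relation is a subpath of another. So the occurrences of relations in a path of $Q$ are ordered in the same way by their beginnings and by their ends. It follows that $\pi\mapsto ry_\pi$ is a bijection onto the set of paths in $Q$ that begin with $r$ and end with $r'$.

Define an automorphism $T$ of $\E$ by $(TM)_{r,h}=M_{r,h-|r|}$. It commutes with $\Phi$, and so acts on $\E/\Phi$. Let $\E_{\geq0}$ consist of the objects concentrated in non-negative degrees.

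For $a\geq0$, let $\St(r,a)$ be the set of paths $\pi$ in $G$ starting at $r$ such that $\phi_\pi(a)=0$ and $\phi_{\pi'}(a)>0$ for all proper prefixes $\pi'$ of $\pi$.

\begin{lem}\label{lem:stop}
Let $a\geq0$. Every sufficiently long path starting at $r$ has a prefix in $\St(r,a)$. For $X=U[a,b)_r$, the inclusions $\Phi_\pi X\subseteq\Phi^{|\pi|}X$ induce an isomorphism
$$\bigoplus_{\pi\in\St(r,a)}\Phi_\pi X\simeq X\quad\text{in }\E/\Phi.$$
\end{lem}

We call the intervals $\Phi_\pi X=(U\otimes V_\pi)[0,\phi_\pi(b))$ the \emph{pieces} of $X$.

\begin{proof}
If $a>0$, write $a=j|r|+a_0$ with $j\geq0$ and $1\leq a_0\leq|r|$. By \eqref{eq:phi}, either $\phi_e(a)=0$, or $\phi_e(a)$ is positive and its pair $(j,a_0)$ is lexicographically smaller. As the lengths of the relations are bounded, zero is reached after a bounded number of steps. For the isomorphism, repeatedly replace each summand that starts in a positive degree by its image under $\Phi$.
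\end{proof}

We now construct a functor from $\E$ to $\md A$. For $0\leq a\leq|r|$, let $S_r(a)$ be the set of paths $v$ starting at $t(r)$ such that $rv$ still contains a relation after its first $a$ arrows are deleted. Then $S_r(0)$ consists of all paths starting at $t(r)$, and $S_r(|r|)=S_r(0)\I$. We extend the definition to all $a\geq0$ by
$$S_r(a+|r|)=S_r(a)\I.$$
This is a descending chain of closed sets, cofinite in $S_r(0)$ and with empty intersection. The \emph{depth} of $v\in S_r(0)$ is
$$\delta_r(v)=\max\{a\mid v\in S_r(a)\}.$$
We have $\delta_r(vu)\geq\delta_r(v)$ for all $u$, and $\delta_r(vu)\geq\delta_r(v)+|r|$ for $u\in\I$.

\begin{lem}\label{lem:depth}
We have $\delta_r(v)\geq1$ if and only if $v=y_ev'$ for a link $e\colon r\to r'$. In this case $e$ is unique, and $\delta_r(v)=\phi_e^\vee(\delta_{r'}(v'))$.
\end{lem}

\begin{proof}
The path $rv$ has a second occurrence of a relation if and only if it begins with a link $e$. This link is the prefix ending with the second occurrence. Then $rv=ry_ev'=x_er'v'$, and the occurrences in $rv$ other than the first are those in $r'v'$. Therefore
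$$S_r(a)=\bigsqcup_{e\colon r\to r'}y_eS_{r'}(\phi_e(a))$$
for $1\leq a\leq|r|$. Multiplying on the right by $\I$, we get the same identity for all $a\geq1$. Hence $a\leq\delta_r(y_ev')$ if and only if $\phi_e(a)\leq\delta_{r'}(v')$; for $a\leq0$ both inequalities hold.
\end{proof}

In particular, $\delta_r(y_\pi)=\phi_\pi^\vee(0)$. For $M\in\E$, set
$$\Pi(M)=\bigoplus_r\ \bigoplus_{v\in S_r(0)}M_{r,\delta_r(v)}\otimes V_v.$$
Let $\zeta\in V_u$ act on the summand indexed by $(r,v)$ by
$$(m\otimes\xi)\zeta=mz^{\delta_r(vu)-\delta_r(v)}\otimes\xi\zeta,$$
and by zero if $vu$ is undefined. The ideal $I$ acts as zero, since $z^{|r|}=0$. So $\Pi\colon\E\to\md A$ is an exact functor, and
\begin{equation}\label{eq:Pi}
\Pi(U[a,b)_r)=U\otimes(V_{S_r(a)}/V_{S_r(b)})\qquad(a\geq0).
\end{equation}
This module is projective if $b=a+|r|$. For instance, $\Pi(U[0,|r|)_r)=U\otimes1_{t(r)}A$.

\begin{lem}\label{lem:etamu}
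There are natural transformations $\eta\colon\Pi\Phi\to\Pi$ and $\mu\colon F\Pi\to\Pi T$ with the following properties.
\begin{enumerate}
\item $\eta_M$ is injective, and is bijective if $M$ vanishes in degree zero.
\item $\mu_M$ is bijective if $M\in\E_{\geq0}$.
\item $\mu_M\circ F(\eta_M)=\eta_{TM}\circ\mu_{\Phi M}$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:depth}, the summand of $\Pi\Phi M$ indexed by $e\colon r\to r'$ and $(r',v')$ is
$$M_{r,\phi_e^\vee(\delta_{r'}(v'))}\otimes V_e\otimes V_{v'}=M_{r,\delta_r(y_ev')}\otimes V_{y_ev'}.$$
This is the summand of $\Pi M$ indexed by $(r,y_ev')$. The same lemma shows that these identifications respect the action of $A$. They define an injection $\eta_M$, whose image is the sum of the summands of positive depth.

For $m\otimes\xi$ in the summand $(r,v)$, and $\zeta\in V_u$ with $u\in\I$, put
$$\mu((m\otimes\xi)\otimes\zeta)=mz^{\delta_r(vu)-\delta_r(v)-|r|}\otimes\xi\zeta.$$
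This is $R$-balanced and $R$-linear. For the intervals \eqref{eq:Pi} it is induced by the isomorphism \eqref{eq:F}, which proves (2). Finally, (3) follows from Lemma \ref{lem:depth} and the identity $\phi_e^\vee(h-|r'|)=\phi_e^\vee(h)-|r|$.
\end{proof}

Define an exact functor $\Psi\colon\E\to\cS$ by $\Psi(M)=(\Pi T^jM,j)$, where $j$ is so large that $T^jM\in\E_{\geq0}$. Different choices of $j$ are identified by $\mu$. By Lemma \ref{lem:etamu}, $\eta$ induces a natural isomorphism $\Psi\Phi\simeq\Psi$. So $\Psi$ extends to $\E/\Phi$.

Explicitly, let $X,Y\in\E_{\geq0}$ and $g\colon X\to\Phi^nY$. By Lemma \ref{lem:etamu}(3), $\Psi$ sends the corresponding morphism $X\to Y$ to the class of
\begin{equation}\label{eq:rep}
\eta^n\circ\Pi(g)\colon\Pi X\longrightarrow\Pi\Phi^nY\longrightarrow\Pi Y,
\end{equation}
where $\eta^n$ is the iterate of $\eta$. The functor $\Psi$ intertwines $T$ with a shift of the stages. So we are free to apply powers of $T$ in the next proof.

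\begin{prop}\label{prop:main}
The functor $\Psi\colon\E/\Phi\to\cS$ is an equivalence. An object of $\cS$ is projective if and only if it is isomorphic to the image of a projective object of $\E$.
\end{prop}

\begin{proof}
\emph{Faithfulness.} Suppose that $\Psi(g)=0$ for $g\colon X\to Y$. Replacing $X$ by some $\Phi^mX$, we may write $g=\sum_ng_n$ with $g_n\colon X\to\Phi^nY$. After applying a power of $T$, we may assume that $X,Y\in\E_{\geq0}$ and that $\sum_n\eta^n\Pi(g_n)=0$ in $\md A$.

Grade each $\Pi(M)$, as a $k$-module, by giving the summand $(r,v)$ the number of occurrences of relations in $rv$. The maps $\Pi(g_n)$ preserve this grading, while $\eta$ is injective and raises it by one. Hence $\Pi(g_n)=0$ for each $n$.

The image $J$ of $g_n$ thus lies in $\E_{\geq0}$ and satisfies $\Pi J=0$. As $\eta$ is injective, $\Pi$ annihilates all pieces of the interval summands of $J$. But $\Pi$ annihilates no nonzero interval that starts in degree zero, since trivial paths have depth zero. So all pieces vanish, and $J=0$ in $\E/\Phi$ by Lemma \ref{lem:stop}. Therefore $g=0$.

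\emph{Fullness.} Both $\Hom_{\E/\Phi}(-,Y)$ and $\Hom_\cS(\Psi-,\Psi Y)$ are left exact on $\E$. It therefore suffices to find a preimage of a morphism $\Psi X\to\Psi Y$ when $X$ is projective. Applying a power of $T$, we may assume that $X,Y\in\E_{\geq0}$ and that the morphism is given by $h\colon\Pi X\to\Pi Y$. Restricting to the pieces of $X$, we may further assume that $X=U[0,|r|)_r$, so that $\Pi X=U\otimes1_{t(r)}A$.

Apply $T$ once more. This replaces $h$ by $\mu\circ F(h)\circ\mu^{-1}\colon\Pi TX\to\Pi TY$. The pieces of $TX$ are $X_\pi=(U\otimes V_\pi)[0,|r'|)_{r'}$, where $\pi\colon r\to r'$ runs over $\St(r,|r|)$. Since $\delta_r(y_\pi)=\phi_\pi^\vee(0)\geq|r|$, the path $y_\pi$ lies in $\I$. As $ry_\pi$ ends with $r'$, it follows that $y_\pi$ itself ends with $r'$.

The restriction of our morphism to $\Pi X_\pi=U\otimes V_\pi\otimes1_{t(r')}A$ is determined by the $E$-linear map
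$$h_\pi\colon U\otimes V_\pi\longrightarrow\Pi TY,\qquad u\otimes\zeta\longmapsto\mu(h(u)\otimes\zeta).$$
Its image lies in the summands indexed by pairs $(r'',v)$ such that $v$ ends with $y_\pi$, and hence with $r'$. For each such pair, $v=y_\sigma$ for a unique path $\sigma\colon r''\to r'$ in $G$. The corresponding summand is
$$(TY)_{r'',\phi_\sigma^\vee(0)}\otimes V_\sigma=(\Phi_\sigma TY)_{r',0}.$$
An $E$-linear map $U\otimes V_\pi\to(\Phi_\sigma TY)_{r',0}$ is the same as a morphism $X_\pi\to\Phi_\sigma TY$ in $\E$. By \eqref{eq:rep}, the sum of the morphisms given by the components of $h_\pi$ is a preimage of the restriction to $X_\pi$. By Lemma \ref{lem:stop}, these preimages assemble into the required one.

\emph{Denseness.} We have $(M,j)\simeq(FM,j+1)$. By \eqref{eq:four} and Lemma \ref{lem:ZH}, it suffices to treat the modules $C\otimes A_p$. Let $u$ run over the paths such that $pu\in\I$ but no proper prefix of $pu$ lies in $\I$. Write $pu=x_ur_u$ with $r_u$ a relation, and put $a_u=\max\{|p|-|x_u|,0\}$. Then $a_u<|r_u|$, and
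$$\{v\mid pv\in\I\}=\bigsqcup_uuS_{r_u}(0),\qquad\{v\in\I\mid v\text{ starts at }t(p)\}=\bigsqcup_uuS_{r_u}(a_u).$$
From \eqref{eq:F} and \eqref{eq:Pi} we get
$$F(C\otimes A_p)\simeq\bigoplus_u\Pi\big((C\otimes V_u)[a_u,|r_u|)_{r_u}\big).$$
Thus $\Psi$ is dense. If $p$ is trivial, then all $a_u$ are zero and these intervals are projective. Together with \eqref{eq:Pi}, this proves the last assertion.
\end{proof}

The following result contains Theorems A and B.

\begin{thm}\label{thm:AB}
The category $\E/\Phi$ is Frobenius abelian, and the functor $\E\to\E/\Phi$ is exact and preserves projective objects. The stable category of $\E/\Phi$ is $\sE/\Phi$. There is a triangle equivalence $\sE/\Phi\simeq\Dsg(A)$, which sends $M\in\E_{\geq0}$ to $\Pi(M)$.
\end{thm}

\begin{proof}
In view of Propositions \ref{prop:S} and \ref{prop:main}, only the stable category remains to be identified. The projective objects of $\E/\Phi$ are, up to isomorphism, those of $\E$, and $\Phi$ preserves them. So a morphism in $\E/\Phi$ factors through a projective object if and only if each of its homogeneous components is represented by a morphism that does so in $\E$. The quotient by these morphisms is $\sE/\Phi$.
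\end{proof}

\begin{cor}\label{cor:exact}
Let $L$ be an exact functor from $\E$ to an abelian category, with a natural isomorphism $L\Phi\simeq L$. Then its extension to $\E/\Phi$ is exact.
\end{cor}

\begin{proof}
A projective resolution of an object in $\E$ remains one in $\E/\Phi$, and $L$ preserves its exactness. So the extension agrees with its zeroth left derived functor, and its higher left derived functors vanish.
\end{proof}

\begin{exm}\label{ex:trunc}
Take one loop $\alpha$ and the relation $\alpha^N$, so that $A=\bigoplus_{i<N}V^{\otimes i}$. There is a single link, and $\Phi(U[a,b))=(U\otimes V)[a-1,b-1)$. As in \cite{Ch11}, but for right modules, put
$$K^n=\varinjlim_i\Hom_E(V^{\otimes i},V^{\otimes(i-n)}),\qquad\Gamma=K^0.$$
The descending chain ${\rm add}\,V^{\otimes i}$ stabilizes, so $E[0,N)$ is a projective generator of $\E/\Phi$. By \eqref{eq:orbit} and \eqref{eq:hom}, its endomorphism algebra is
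$$\Lambda=\Gamma\oplus K^{-1}\oplus\cdots\oplus K^{1-N}.$$
Hence $\Dsg(A)$ is the stable category of finitely presented $\Lambda$-modules.

Let $N=2$. Then $\sE$ is a direct sum of copies of $\md E$, one for each interval $[a,a+1)$. So $\Dsg(A)$ is the direct limit of copies of $\md E$ along $-\otimes V$, where a module $U$ at stage $j$ stands for $U[-j,1-j)$, the $j$-th shift of $U[0,1)$. The object $X=E[0,1)$ is an additive generator, and $\Hom(X,X[n])=K^n$. This is the description in \cite[Theorem B]{Ch11}.
\end{exm}

\section{Hom-finite singularity categories}

In this section and the next, $A$ is reduced and $\T=\sE/\Phi$. Here we prove Theorem C.

The \emph{rank} of a path $\pi\colon r\to r'$ in $G$ is the number of residues modulo $|r'|$ in the image of $\phi_\pi$. It is at least $n$ if and only if $\pi$ lifts to $G_n$, and it does not increase when $\pi$ is extended on either side. For $U\neq0$ and $a<b<a+|r|$, the interval $\Phi_\pi(U[a,b)_r)$ is nonzero in $\sE$ if and only if $\pi$ lifts to a path in $G_2$ starting at $(r,\{a,b\})$.

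Let $c$ be a nontrivial closed path in $G$ at $r$, and put $D=E_r$. The images of the powers of $\phi_c$ stabilize at $Z_c=\phi_c^{|r|}(\Z)$, and $\phi_c$ restricts to an order automorphism of $Z_c$. Let $\ell=\ell(c)$ be the number of residues modulo $|r|$ in $Z_c$. Choose an increasing map $\iota\colon\Z\to\Z$ with image $Z_c$. Then
$$\iota(a+\ell)=\iota(a)+|r|,\qquad\phi_c\iota(a)=\iota(a-n)$$
for an integer $n=n(c)$, which is positive by Lemma \ref{lem:stop}. Put $\rho(a)=\iota^{-1}\phi_c^{|r|}(a)+n|r|$. Then $\rho\iota={\rm id}$ and $\rho\phi_c(a)=\rho(a)-n$.

Define an endofunctor $\Theta$ of $\E_\ell(D)$ by $(\Theta M)_a=M_{a+n}\otimes V_c$. The functors $\iota_*\colon\E_\ell(D)\to\E_r$ and $\rho_*\colon\E_r\to\E_\ell(D)$ satisfy
\begin{equation}\label{eq:theta}
\rho_*\iota_*={\rm Id},\qquad\Phi_c\iota_*=\iota_*\Theta,\qquad\rho_*\Phi_c=\Theta\rho_*.
\end{equation}
By \eqref{eq:hom}, $\iota_*$ is fully faithful, also on stable categories. Its essential image consists of the direct sums of intervals with endpoints in $Z_c$.

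Suppose that $\dim V_c=1$ and $\ell\geq2$. The left action on $V_c$ is given by a $k$-algebra endomorphism of $D$, which is bijective because $D$ has finite length. So $V_c$ is invertible and $\Theta$ is an equivalence.

Consider an oriented cycle of length $n$, with $D$ on each vertex, $V_c$ on one arrow and $D$ on the others. Let $B_c$ be the monomial algebra whose relations are the paths of length $\ell$ in this cycle. It is a self-injective Nakayama algebra with $n$ simple modules and Loewy length $\ell$, and $\E_\ell(D)$ is the module category of its universal cover. The push-down functor $\varpi\colon\E_\ell(D)\to\md B_c$ is exact, preserves projective objects and satisfies $\varpi\Theta\simeq\varpi$. It is dense because indecomposable $B_c$-modules are uniserial, and it induces bijections
\begin{equation}\label{eq:cover}
\bigoplus_{d\in\Z}\sHom(M,\Theta^dM')\simeq\sHom_{B_c}(\varpi M,\varpi M').
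\end{equation}

A closed path is \emph{primitive} if it is not a proper power. Let $\mathcal{C}$ be a set of representatives, up to rotation, of the primitive closed paths $c$ in $G$ with $\ell(c)\geq2$.

\begin{thm}\label{thm:C}
The four conditions of Theorem C are equivalent. When they hold, $\mathcal{C}$ is finite, $\dim V_c=1$ for all $c\in\mathcal{C}$, and there is a triangle equivalence
$$\Dsg(A)\simeq\prod_{c\in\mathcal{C}}\smd B_c.$$
\end{thm}

\begin{proof}
The implication ``(4)$\Rightarrow$(1)'' is clear. Idempotents split in $\Dsg(A)$ by \cite[Corollary 2.4]{Ch11}, which gives ``(1)$\Rightarrow$(2)''.

For ``(2)$\Rightarrow$(3)'', let $X$ be a direct sum of intervals $E_r[a,b)_r$ with $a<b<a+|r|$, one for each vertex $(r,\{a,b\})$ of the core of $G_2$. Put $\beta_m=\sum\dim V_\pi$, the sum being over the paths of length $m$ in the core. Since the core has no sinks, the summands of $\Phi^mX$ given by these paths are nonzero in $\T$. So $X\simeq\Phi^mX$ is a direct sum of at least $\beta_m$ nonzero objects, and the sequence $\beta_m$ is bounded by (2).

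Suppose that some vertex of the core has two outgoing arrows, or one with $\dim V_e\geq2$. Since the core has no sources, paths of every length end at this vertex. Then $\beta_{m+1}>\beta_m$ for all $m$, a contradiction. So each vertex has exactly one outgoing arrow, and it satisfies $\dim V_e=1$. As there are no sources, (3) follows.

Assume now (3). We construct the stated equivalence in three steps; this proves (4).

\emph{Step 1: the objects.} Let $\Xi$ be the set of right infinite paths in $G$ all of whose prefixes have rank at least two. Each of them lifts to $G_2$, and an infinite path in $G_2$ stays in the core after a bounded number of steps. By (3), the set $\Xi$ is finite. It is stable under deleting the first arrow. So each member has the form $\pi c^\infty$ with $c\in\mathcal{C}$. Conversely, $c^\infty\in\Xi$ for each $c\in\mathcal{C}$. Thus $\mathcal{C}$ is finite, and $\dim V_c=1$ by (3).

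If $\pi$ is not a prefix of a member of $\Xi$, then all sufficiently long paths with prefix $\pi$ have rank one, by K\"onig's lemma. Hence $\Phi_\pi X=0$ in $\T$ for every $X$.

For each $\xi\in\Xi$, write $\xi=\pi_\xi c^\infty$ with $c\in\mathcal{C}$ a closed path at $r$. We take $\pi_\xi$ so long that it ends with $c^{|r|}$ and is a prefix of no other member of $\Xi$. Applying a high power of $\Phi$, we see that $X\simeq\bigoplus_\xi\Phi_{\pi_\xi}X$ in $\T$. Moreover, $\Phi_{\pi_\xi}X$ is a sum of intervals with endpoints in $Z_c$. So every object of $\T$ is a direct sum of objects of the form $\iota_*M$, for various $c\in\mathcal{C}$.

Fix $c$ and $X=\iota_*M$. Choose $i$ such that $c^\infty$ is the only member of $\Xi$ with prefix $c^i$. By \eqref{eq:theta}, $X\simeq\Phi_c^i\iota_*\Theta^{-i}M$ in $\E$. Consequently,
\begin{equation}\label{eq:pure}
\Phi_\pi X=0\text{ in }\T\text{ unless }\pi\text{ is a prefix of }c^\infty.
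\end{equation}

\emph{Step 2: the morphisms.} Let $X=\iota_*M$ and $X'=\iota_*M'$ belong to $c$ and $c'$, respectively. Write $c[i]$ for the prefix of $c^\infty$ of length $i$. By \eqref{eq:pure}, the component of degree $d$ of $\Hom_\T(X,X')$ is
$$\varinjlim_i\sHom(\Phi_{c[i]}X,\Phi_{c'[i+d]}X').$$
The $i$-th transition map is $\Phi_e$ if $c[i]$ and $c'[i+d]$ are continued by the same arrow $e$, and is zero otherwise. Since $c$ and $c'$ are primitive, the limit vanishes unless $c=c'$ and $d=d'|c|$ for an integer $d'$. In that case, let $i$ run over the multiples of $|c|$. By \eqref{eq:theta}, the limit is $\sHom(M,\Theta^{d'}M')$. Thus
\begin{equation}\label{eq:homc}
\Hom_\T(X,X')=\begin{cases}\bigoplus_{d'\in\Z}\sHom(M,\Theta^{d'}M')&\text{if }c=c',\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\emph{Step 3: the triangle functor.} Fix $c\in\mathcal{C}$. For an infinite path $\xi=\pi c^\infty$ in $G$, not necessarily in $\Xi$, put $L_\xi=\varpi\rho_*\Phi_\pi$. Two choices of $\pi$ differ by a power of $c$. So $L_\xi$ is independent of $\pi$ up to a canonical isomorphism, by \eqref{eq:theta} and $\varpi\Theta\simeq\varpi$.

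The sum $L_c=\bigoplus_\xi L_\xi$ is an exact functor from $\E$ to the category ${\rm Mod}\,B_c$ of all $B_c$-modules, and it preserves projective objects. The isomorphisms $L_\xi\Phi_e\simeq L_{e\xi}$ give $L_c\Phi\simeq L_c$. By Corollary \ref{cor:exact}, $L_c$ extends to an exact functor on $\E/\Phi$. We obtain a triangle functor
$$L=(L_c)_c\colon\T\longrightarrow\prod_{c\in\mathcal{C}}\underline{\rm Mod}\,B_c.$$

Let $X=\iota_*M$ belong to $c$. By \eqref{eq:pure}, the module $L_\xi X$ is projective for every $\xi\neq c^\infty$, while $L_{c^\infty}X=\varpi M$. Hence $LX\simeq\varpi M$. By construction, $L$ acts on the groups \eqref{eq:homc} as the bijection \eqref{eq:cover}. By Step 1, $L$ is fully faithful with essential image $\prod_c\smd B_c$.
\end{proof}

\begin{exm}
Let $k$ be a field. Take loops $x$ and $y$ at vertices $1$ and $2$, an arrow $\alpha\colon1\to2$, and the relations $x^3$, $x\alpha$ and $y^2$. The links are $x^4$, $x^3\alpha$, $x\alpha y^2$ and $y^3$, and the third has rank one. The core of $G_2$ consists of a $3$-cycle over $x^3$ and a loop over $y^2$. The corresponding pairs $(n,\ell)$ are $(1,3)$ and $(1,2)$, so
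$$\Dsg(A)\simeq\smd k[x]/(x^3)\times\smd k[y]/(y^2).$$
\end{exm}

\section{Semisimple singularity categories}

In this section we prove Theorem D, and construct the algebra with radical square zero that occurs in it.

Put $E'=\prod_{(r,b)}E_r$, where $r$ is a relation and $0<b<|r|$. For each path $\pi\colon r\to r'$ in $\St(r,b)$ with $0<\phi_\pi(|r|)<|r'|$, regard $V_\pi$ as an $E'$-$E'$-bimodule, with the factor $(r,b)$ acting on the left and the factor $(r',\phi_\pi(|r|))$ acting on the right. Let $V'$ be the direct sum of these bimodules over all $(r,b)$ and $\pi$. Set $A'=E'\ltimes V'$.

\begin{thm}\label{thm:D}
The four conditions of Theorem D are equivalent. When they hold, $A$ is singularly equivalent to $A'$.
\end{thm}

\begin{proof}
The implication ``(4)$\Rightarrow$(1)'' is \cite[Theorem B]{Ch11}, and ``(1)$\Rightarrow$(2)'' is standard.

For ``(2)$\Rightarrow$(3)'', suppose that $G_3$ has an oriented cycle. Then there are integers $a<b<b'<a+|r|$ and paths $\pi\colon r\to r'$ of every length such that
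$$\phi_\pi(a)<\phi_\pi(b)<\phi_\pi(b')<\phi_\pi(a)+|r'|.$$
Let $g\colon E_r[a,b')\to E_r[a,b)$ be the projection. By (2), $g=ghg$ in $\T$ for some $h$, which we may take to be of degree zero. Hence, for every sufficiently long $\pi$, there is a morphism $h_\pi$ with $\Phi_\pi(g)=\Phi_\pi(g)h_\pi\Phi_\pi(g)$ in $\sE$. For $\pi$ as above, $h_\pi=0$ by \eqref{eq:hom}, whereas $\Phi_\pi(g)$ is stably nonzero. This is a contradiction.

It remains to show that (3) implies $\T\simeq\Dsg(A')$. Let $\Y$ be the direct sum of copies of $\md E_r$, indexed by the triples $(r,a,b)$ with $a<b<a+|r|$. We view it as a non-full subcategory of $\sE$ by $U\mapsto U[a,b)_r$. It is stable under $\Phi$. The exact sequences
$$0\longrightarrow U[b,a+|r|)_r\longrightarrow U[a,a+|r|)_r\longrightarrow U[a,b)_r\longrightarrow0$$
are sent by each $\Phi_e$ to sequences of the same form. So the syzygy functor restricts to an automorphism $\Omega$ of $\Y$ commuting with $\Phi$. The functor $\Y/\Phi\to\T$ is faithful and dense, and it takes $\Omega$ to $[-1]$.

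We claim that this functor is full. By (3), all sufficiently long paths $\pi\colon r\to r'$ have rank at most two. Let $g\colon U[a,b)_r\to U'[a',b')_r$ be a morphism such that $\Phi_\pi(g)$ is stably nonzero. Then
$$\phi_\pi(a')\leq\phi_\pi(a)<\phi_\pi(b')\leq\phi_\pi(b)<\phi_\pi(a')+|r'|.$$
As the image of $\phi_\pi$ has at most two residues, $\phi_\pi(a)=\phi_\pi(a')$ and $\phi_\pi(b)=\phi_\pi(b')$. So a high power of $\Phi$ sends every morphism of $\sE$ into $\Y$, which proves the claim.

Let $\Y_{\geq0}$ and $\Y_0$ be the subcategories of $\Y$ given by $a\geq0$ and $a=0$. Then $\Y_0=\md E'$. Taking the sum of the non-projective pieces defines a functor $\nu\colon\Y_{\geq0}\to\Y_0$, and Lemma \ref{lem:stop} gives a natural isomorphism $\theta_X\colon X\to\nu X$ in $\Y/\Phi$. Both are the identity for $a=0$. For $a>0$, we have $\nu X=\nu\Phi X$, and $\theta_X$ is the composite of $X\simeq\Phi X$ with $\theta_{\Phi X}$.

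The endofunctor $\Omega_0=\nu\Omega$ of $\Y_0$ is $-\otimes_{E'}V'$, by the definition of $V'$. For $X\in\Y_{\geq0}$ we have
\begin{equation}\label{eq:nu}
\nu\Omega X=\Omega_0\nu X,\qquad\theta_{\Omega X}=\theta_{\Omega\nu X}\circ\Omega(\theta_X).
\end{equation}
Indeed, this is trivial for $a=0$, and for $a>0$ it follows from the statement for $\Phi X$. So it holds by the induction in Lemma \ref{lem:stop}.

By Example \ref{ex:trunc}, $\Dsg(A')$ is the direct limit of copies of $\Y_0$ along $\Omega_0$. The isomorphisms $\theta\colon\Omega X\simeq\Omega_0X$ define a functor
$$J\colon\Dsg(A')\longrightarrow\Y/\Phi,\qquad(X,j)\longmapsto\Omega^{-j}X,$$
which commutes with the shifts. It is dense, because every $X\in\Y$ satisfies $\Omega^jX\in\Y_{\geq0}$ for large $j$.

Let $X,Y\in\Y_0$ and $m,n\geq0$. For large $j$, the objects $\Phi^i\Omega^jX$ and $\Phi^i\Omega^jY$ with $i\leq\max\{m,n\}$ lie in positive degrees. By \eqref{eq:nu}, we then have
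$$\Omega_0^jX=\nu\Omega^j\Phi^mX,\qquad\Omega_0^jY=\nu\Omega^j\Phi^nY,$$
compatibly with $\theta$. So a morphism $g\colon\Phi^mX\to\Phi^nY$ in $\Y$ has the preimage $\nu\Omega^j(g)$ at stage $j$, and $J$ is full. If a morphism $f$ in $\Y_0$ vanishes in $\Y/\Phi$, then $\Phi^mf=0$ for some $m$. Hence $\Omega_0^jf=\nu\Omega^j\Phi^mf=0$ for large $j$, and $J$ is faithful.

We obtain an equivalence $\Dsg(A')\simeq\T$ commuting with the shifts. A semisimple abelian category has only one triangulated structure with a given shift \cite[Lemma 3.4]{Ch11}. So this is a triangle equivalence.
\end{proof}

\begin{exm}
Let $k$ be a field and $A=k\langle x,y\rangle/(x^3,xy,y^2)$, an algebra of dimension six. The links of rank at least two are $x^4$, $x^3y$, $xy^2$ and $y^3$. For $e=x^3y$, the map $\phi_e$ sends $1,2,3$ to $0,0,1$. For the other three, $\phi_e(a)=a-1$.

The link $x^4$ gives a loop in $G_3$. In $G_2$, a $3$-cycle over $x^3$ is joined by a path to a loop over $y^2$. So $\Dsg(A)$ is neither semisimple nor Krull--Schmidt. In particular, $A$ is not singularly equivalent to any Gorenstein, Nakayama or quadratic monomial algebra.
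\end{exm}

\begin{rem}\label{rem:class}
Let $A=kQ/I$ over a field. Then $A'$ is the radical square zero algebra of a quiver $Q'$, and replacing $Q'$ by its core does not change the singularity category \cite[Section 4]{Ch11}. For such quivers, singular equivalence amounts to graded Morita equivalence of Leavitt path algebras \cite{CY}. By a theorem of Bilich and Dor-On \cite{BD}, the latter amounts to strong shift equivalence of the adjacency matrices. Hence the algebras $kQ/I$ satisfying the conditions of Theorem D are classified, up to singular equivalence, by the strong shift equivalence class of the core of $Q'$. We do not know a corresponding classification of all monomial algebras.
\end{rem}

\end{document}
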